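\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A short proof of the time decay rates for a 2D micro-macro model for compressible polymeric fluids near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We give a short proof of the decay theorem of Deng, Luo and Yin for the two-dimensional compressible Navier-Stokes equations coupled with a Fokker-Planck equation. The $\dot B^{-1}_{2,\infty}$ norm of the density and the velocity is bounded directly by Nash's inequality and Gr\"onwall's lemma, with no preliminary decay rate and no iteration. One energy inequality in $\dot H^s$ then gives the decay of the highest derivatives, and the remaining rates follow from it. No low-frequency condition on the polymer distribution is needed.

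\vspace*{5pt}
\noindent{\it 2020 Mathematics Subject Classification}: 35Q35, 35B40, 76A10, 76N10.

\vspace*{5pt}
\noindent{\it Keywords}: Compressible polymeric fluids; time decay rate; Nash inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the micro-macro model for compressible polymeric fluids in the form considered in \cite{DLY1,DLY2}, with the same normalization of the physical constants:
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\varrho_t+\dv(\varrho u)=0,\\[1ex]
(\varrho u)_t+\dv(\varrho u\otimes u)-\dv\Sigma(u)+\nabla P(\varrho)=\dv\tau,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_q\big[-\nabla u\,q\,\psi+\nabla_q\psi+\nabla_q\cU\,\psi\big],\\[1ex]
\tau_{ij}=\int_{\R^2}q_i\,\partial_{q_j}\cU\,\psi\,dq .
\end{array}\right.
\end{align}
The unknowns are the density $\varrho(t,x)$, the velocity $u(t,x)$ and the probability density $\psi(t,x,q)$ of the elongation $q$ of a polymer, with $x,q\in\R^2$. The pressure is $P(\varrho)=\varrho^\gamma$, $\gamma\ge1$, and
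$$\Sigma(u)=\mu(\nabla u+\nabla^Tu)+\mu'\dv u\,\mathrm{Id},\qquad \mu>0,\quad 2\mu+\mu'>0 .$$
Our index conventions are $(\nabla u\,q)_j=\sum_iq_i\partial_iu_j$ and $(\dv\tau)_j=\sum_i\partial_i\tau_{ij}$.

Put $\psi_\infty=e^{-\cU}/\int e^{-\cU}dq$. As in \cite{JLZ,DLY2}, the smooth potential $\cU$ satisfies
\begin{align}\label{pot1}
|q|\lesssim1+|\nabla_q\cU|,\qquad \Delta_q\cU\le C+\delta_0|\nabla_q\cU|^2,\qquad \int\big(|\nabla_q\cU|^2+|q|^4\big)\psi_\infty\,dq<\infty
\end{align}
for some $\delta_0\in(0,1)$, and, for $k=1,2,3$,
\begin{align}\label{pot2}
\left\{\begin{array}{l}
|\nabla_q^k(q\nabla_q\cU)|\lesssim1+|q||\nabla_q\cU|,\qquad \int|\nabla_q^k(q\nabla_q\cU\sqrt{\psi_\infty})|^2dq<\infty,\\[1ex]
|\nabla_q^k(\Delta_q\cU-\frac12|\nabla_q\cU|^2)|\lesssim1+|\nabla_q\cU|^2 .
\end{array}\right.
\end{align}
The Hookean spring $\cU=\frac12|q|^2$ is an example. Condition \eqref{pot2} enters only through the existence theorem recalled below.

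Let $\cL^2=L^2(\psi_\infty dq)$. Let $\nabla_q^*J=-\psi_\infty^{-1}\dv_q(\psi_\infty J)$ be the adjoint of $\nabla_q$ in $\cL^2$, and let $\cL=\nabla_q^*\nabla_q$. In the variables $\rho=\varrho-1$ and $g=(\psi-\psi_\infty)/\psi_\infty$, system \eqref{eq0} reads\footnote{Here $\nabla_q^*(\nabla u\,q)=-\dv u+\nabla u\,q\cdot\nabla_q\cU$. The last term is printed with a minus sign in \cite{DLY1,DLY2}. We use the sign that follows from \eqref{eq0}, for which $\int g\psi_\infty dq=0$ is preserved.}
\begin{align}\label{eq1}
\left\{\begin{array}{l}
\rho_t+\dv u=-\dv(\rho u),\\[1ex]
u_t+u\cdot\nabla u+\frac{P'(1+\rho)}{1+\rho}\nabla\rho=\frac1{1+\rho}\big(\dv\Sigma(u)+\dv\tau(g)\big),\\[1ex]
g_t+u\cdot\nabla g+\cL g=\nabla_q^*\big((1+g)\nabla u\,q\big),\\[1ex]
\tau_{ij}(g)=\int_{\R^2}q_i\,\partial_{q_j}\cU\,g\,\psi_\infty\,dq,\qquad(\rho,u,g)|_{t=0}=(\rho_0,u_0,g_0).
\end{array}\right.
\end{align}

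\subsection{Earlier work on incompressible polymeric fluid models}
F.-H. Lin, C. Liu and P. Zhang \cite{LLZ} constructed global solutions of the incompressible micro-macro model near equilibrium, and L. He and P. Zhang \cite{HZ} obtained their $L^2$ decay in three dimensions. For the co-rotation FENE model, decay was proved by M. Schonbek \cite{Sch09}, and the rate was improved by W. Luo and Z. Yin \cite{LY}. The main tool in this subject is the Fourier splitting method \cite{Sch85}. Dimension two is critical for this method, already for the Navier-Stokes equations. There one classically proves a logarithmic rate first and then improves it, see M. Wiegner \cite{Wie}. L. Zhang \cite{Zha} reached the sharp two-dimensional rate by combining Fourier splitting with a Gr\"onwall argument; see also \cite{BN}.

\subsection{Earlier work on compressible polymeric fluid models}
N. Jiang, Y. Liu and T.-F. Zhang \cite{JLZ} derived a compressible micro-macro model and solved it globally near equilibrium in $H^3(\R^3)$. W. Deng, W. Luo and Z. Yin \cite{DLY1} proved global existence for \eqref{eq1} in every dimension $d\ge2$, and the decay of all derivatives for $d\ge3$. They treated the decay for $d=2$ in \cite{DLY2}. That proof passes through logarithmic rates, then through the $L^2$ rates $(1+t)^{-1/4}$, $(1+t)^{-5/16}$ and $(1+t)^{-1/2}$, with two negative Besov estimates in between. It reaches $\dot H^s$ by a time-dependent frequency decomposition with logarithmic weights. Related schemes have since been used for the compressible FENE model \cite{LMY} and for the hypo-viscous compressible Navier-Stokes equations in the plane \cite{LLY}.

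\subsection{Main results}
The purpose of this paper is to prove the theorem of \cite{DLY2} without any intermediate rate. There are three steps.

\noindent{\bf Step 1.} Let $N(t)\simeq\|(\rho,u)(t)\|^2_{\dot B^{-1}_{2,\infty}}$. In terms of the momentum, the nonlinearity of the fluid equations is a divergence. An energy estimate at each low frequency and Nash's inequality then give
\begin{align}\label{key}
N(t)\lesssim1+N(0)+\int_0^t\|(\rho,u)\|_{L^2}^4\,dt',\qquad\|(\rho,u)\|_{L^2}^4\le4N\,\|\nabla(\rho,u)\|_{L^2}^2 .
\end{align}
Since $\|\nabla(\rho,u)\|_{L^2}^2$ is integrable in time, $N$ is bounded.

\noindent{\bf Step 2.} The same frequency-wise energy estimate, integrated against $|\xi|^{2s}$, gives a Lyapunov functional equivalent to the square of the $\dot H^s$ norm.

\noindent{\bf Step 3.} One Fourier splitting gives the $\dot H^s$ rate. The other rates follow by interpolation and from the damping of $g$.

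The solutions in question are given by the following theorem. Set
\begin{align*}
E(t)&=\|(\rho,u)\|_{H^s}^2+\|g\|_{H^s(\cL^2)}^2+\|\langle q\rangle g\|_{H^{s-1}(\cL^2)}^2,\\
D(t)&=\|\nabla\rho\|_{H^{s-1}}^2+\|\nabla u\|_{H^s}^2+\|\nabla_qg\|_{H^s(\cL^2)}^2 .
\end{align*}
For the functionals $E_\lambda$, $D_\lambda$ of \cite{DLY1,DLY2}, in which $\lambda>0$ is fixed, one has $E_\lambda\simeq E$ and $D_\lambda\gtrsim D$ near equilibrium.

\begin{theo}[{\cite[Theorem 1.1 and Proposition 3.2]{DLY1}}]\label{th1}
Let $s>2$. There are $\eps_0,C_0>0$ with the following property. If $\int g_0\psi_\infty dq=0$, $1+g_0>0$ and $E(0)\le\eps_0$, then \eqref{eq1} has a unique global strong solution. It satisfies $\int g\psi_\infty dq=0$ and
\begin{align}\label{apriori}
\sup_{t\ge0}E(t)+\int_0^\infty D(t)\,dt\le C_0E(0).
\end{align}
\end{theo}

This is the standing hypothesis of the decay theorem, and it is the only result on \eqref{eq1} that we use. As in \cite{DLY2}, $\eps_0$ is taken sufficiently small. Its size depends only on $s,\gamma,\mu,\mu'$ and $\cU$.

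\begin{theo}\label{th2}
Let $(\rho,u,g)$ be a solution given by Theorem \ref{th1}, and suppose that $(\rho_0,u_0)\in\dot B^{-1}_{2,\infty}(\R^2)$. Then there is a constant $C$ such that, for all $t\ge0$,
\begin{align}\label{decay}
\left\{\begin{array}{ll}
\|\Lambda^\sigma(\rho,u)\|_{L^2}\le C(1+t)^{-\frac12-\frac\sigma2},&\sigma\in[0,s],\\[1ex]
\|\Lambda^\delta g\|_{L^2(\cL^2)}\le C(1+t)^{-1-\frac\delta2},&\delta\in[0,s-1],\\[1ex]
\|\Lambda^\eta g\|_{L^2(\cL^2)}\le C(1+t)^{-\frac12-\frac s2},&\eta\in(s-1,s].
\end{array}\right.
\end{align}
\end{theo}

\begin{rema}
This is \cite[Theorem 1.2]{DLY2} with one hypothesis removed. That theorem also requires the initial stress to lie in $\dot B^{-1}_{2,\infty}$, and its proof involves the $\dot B^{-1}_{2,\infty}(\cL^2)$ norm of $g_0$. We need neither. The Besov norm of $(\rho_0,u_0)$ may be arbitrarily large.
\end{rema}

\begin{rema}
The tools are classical. Deriving decay from an energy inequality by interpolation goes back to Nash \cite{Nash}. For compressible fluids it was combined with a propagated negative norm by Guo and Wang \cite{GW}, and by Xin and Xu \cite{XX}. The latter paper and \cite{Zha} are the closest in spirit to Step 1. In \cite{XX} the Gr\"onwall weights are critical Besov norms of the solution, while in \eqref{key} the weight is the ordinary energy dissipation. The use of the momentum is standard, see \cite{HoZ}. The functional in Lemma \ref{linear} is of Kawashima's type \cite{UKS}. Its cross term is damped at low frequencies, which plays the role of the high-frequency cut-offs in \cite{WZZ,DLY1,DLY2}.
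\end{rema}

Section 2 contains the notation and three elementary lemmas. Section 3 carries out Step 1, and Section 4 carries out Steps 2 and 3.

\section{Preliminaries}

Constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $s,\gamma,\mu,\mu',\cU$ unless we say otherwise. We put $\eps=(C_0\eps_0)^{1/2}\le1$, so that \eqref{apriori} gives
\begin{align}\label{small}
\sup_{t\ge0}E(t)+\int_0^\infty D(t)\,dt\le\eps^2 .
\end{align}

We write $\hat f$ for the unitary Fourier transform in $x$, $\Lambda=|\nabla|$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. If $f$ also depends on $q$, then $|\hat f|$ means the $\cL^2$ norm of $\hat f(\xi,\cdot)$. The inner product of $\cL^2$ is $(\cdot,\cdot)$. The norm and the inner product of $L^2$, or of $L^2(\cL^2)$, are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We use the Wiener norm $\|f\|_W=\int|\hat f|\,d\xi$, which dominates the $L^\infty$ norm. Since $s-1>1$, we have $\|f\|_W\lesssim\|f\|_{H^{s-1}}$. Hence the solution $V=(\rho,u,g)$ satisfies
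\begin{align}\label{Wsmall}
\|V\|_W+\|\nabla V\|_W+\|qg\|_W\lesssim\eps,
\end{align}
and we may assume that $\|\rho\|_{L^\infty}\le\|\rho\|_W\le\frac12$.

Recall that $\|f\|_{\dot B^{-1}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{-j}\|\dot\Delta_jf\|$, where $\dot\Delta_j$ localizes to $|\xi|\simeq2^j$. Summing a geometric series shows that, for $f\in L^2$,
\begin{align}\label{besov}
\|f\|^2_{\dot B^{-1}_{2,\infty}}\simeq\sup_{r>0}\ r^{-2}\int_{|\xi|\le r}|\hat f|^2d\xi .
\end{align}

The first lemma concerns the variable $q$ only. It is known \cite{LLZ,JLZ}, and we include the proof for completeness.

\begin{lemm}\label{weight}
We have $|\tau(f)|\lesssim\|f\|_{\cL^2}$. If $f,\nabla_qf\in\cL^2$ and $\int f\psi_\infty dq=0$, then
$$\|f\|_{\cL^2}+\|qf\|_{\cL^2}\lesssim\|\nabla_qf\|_{\cL^2},\qquad\tau_{ij}(f)=\int q_i\,\partial_{q_j}f\,\psi_\infty\,dq .$$
\end{lemm}
\begin{proof}
Since $\nabla_q\psi_\infty=-\psi_\infty\nabla_q\cU$, every real $f\in C_c^\infty$ satisfies
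$$\int|\nabla_q\cU|^2f^2\psi_\infty\,dq=\int\big(f^2\Delta_q\cU+2f\nabla_qf\cdot\nabla_q\cU\big)\psi_\infty\,dq .$$
By \eqref{pot1} and density, $\|qf\|_{\cL^2}+\|f\nabla_q\cU\|_{\cL^2}\lesssim\|f\|_{\cL^2}+\|\nabla_qf\|_{\cL^2}$ for all $f\in H^1(\psi_\infty dq)$. The choice $f=q_i$ gives $q_i\nabla_q\cU\in\cL^2$, and so the bound on $\tau$. The bound on $qf$ and Rellich's theorem show that $H^1(\psi_\infty dq)$ embeds compactly in $\cL^2$. This yields the Poincar\'e inequality for $f$ with zero mean, and then the stated bound on $qf$. The formula for $\tau$ is an integration by parts.
\end{proof}

In particular, the self-adjoint operator $\cL$ satisfies $\|e^{-t\cL}f\|_{\cL^2}\le e^{-ct}\|f\|_{\cL^2}$ when $f$ has zero mean.

The second lemma collects the Wiener-norm versions of the usual product, commutator and composition estimates. Let $\Lambda_R$ be the multiplier with symbol $\min\{|\xi|,R\}$. It serves only to justify one integration by parts.

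\begin{lemm}\label{product}
Let $\sigma\in[0,s]$ and $R>0$, let $u$ be a real vector field, and let $h$ be scalar or $\cL^2$-valued. Then
\begin{align}
\|\Lambda^\sigma(fh)\|&\lesssim\|f\|_W\|\Lambda^\sigma h\|+\|\Lambda^\sigma f\|\,\|h\|_W,\label{p1}\\
\|\Lambda^\sigma(f\nabla h)\|&\lesssim\|f\|_W\|\Lambda^{\sigma+1}h\|+\|\Lambda^{\sigma+1}f\|\,\|h\|_W,\label{p2}\\
|\langle\Lambda_R^s(u\cdot\nabla h),\Lambda_R^sh\rangle|&\lesssim\big(\|\nabla u\|_W\|\Lambda^sh\|+\|\Lambda^su\|\,\|\nabla h\|_W\big)\|\Lambda^sh\|.\label{p3}
\end{align}
If $\Phi$ is analytic in the unit disc, $\Phi(0)=0$ and $\|f\|_W\le\frac12$, then
\begin{align}\label{p4}
\|\Phi(f)\|_W\le C_\Phi\|f\|_W,\qquad\|\Lambda^s\Phi(f)\|\le C_\Phi\|\Lambda^sf\| .
\end{align}
\end{lemm}
\begin{proof}
For $\xi=\zeta+\zeta'$ we have
$$|\xi|^\sigma\lesssim|\zeta|^\sigma+|\zeta'|^\sigma,\qquad|\xi|^\sigma|\zeta'|\lesssim|\zeta|^{\sigma+1}+|\zeta'|^{\sigma+1},\qquad\big||\xi|^s-|\zeta'|^s\big|\,|\zeta'|\lesssim|\zeta||\zeta'|^s+|\zeta|^s|\zeta'| .$$
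Truncating $|\xi|$ and $|\zeta'|$ at $R$ can only decrease $\big||\xi|^s-|\zeta'|^s\big|$. Young's convolution inequality $L^1*L^2\subset L^2$ now gives \eqref{p1} and \eqref{p2}, and it bounds $\|[\Lambda_R^s,u\cdot\nabla]h\|$ by the bracket in \eqref{p3}. The remaining term in \eqref{p3} is $\langle u\cdot\nabla\Lambda_R^sh,\Lambda_R^sh\rangle$, which an integration by parts bounds by $\|\dv u\|_{L^\infty}\|\Lambda^sh\|^2$. In the same way, $\|f^k\|_W\le\|f\|_W^k$ and $\|\Lambda^s(f^k)\|\le k^{s+1}\|f\|_W^{k-1}\|\Lambda^sf\|$. Summing the Taylor series of $\Phi$ gives \eqref{p4}.
\end{proof}

The third lemma is an energy estimate at a fixed frequency for the linear system
\begin{align}\label{lin}
\left\{\begin{array}{l}
\rho_t+\dv v=F,\\[1ex]
v_t-\dv\Sigma(v)+\gamma\nabla\rho-\dv\tau(h)=G,\\[1ex]
h_t+\cL h-\nabla_q^*(\nabla v\,q)=H+\nabla_q^*J,\qquad\int h\psi_\infty dq=0 .
\end{array}\right.
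\end{align}
We assume that $\rho,v,h,\nabla_qh$ and the sources are square integrable in space and locally square integrable in time. The energy identities below then hold for almost every $\xi$. Put $m=|\xi|/\langle\xi\rangle$ and
\begin{align*}
\cE&=\gamma|\hat\rho|^2+|\hat v|^2+|\hat h|^2+aI,\qquad I=\langle\xi\rangle^{-2}\re\big(\hat v\cdot\overline{i\xi\hat\rho}\big),\\
\cD&=m^2|\hat\rho|^2+|\xi|^2|\hat v|^2+|\nabla_q\hat h|^2 .
\end{align*}

\begin{lemm}\label{linear}
For a small fixed $a>0$ we have $\cE\simeq|\hat\rho|^2+|\hat v|^2+|\hat h|^2$ and
\begin{align}\label{pointwise}
\partial_t\cE+c\cD\le{}&2\gamma\re(\hat F\bar{\hat\rho})+2\re(\hat H,\hat h)+C\big(\langle\xi\rangle^{-2}|\hat F|+|\hat J|\big)\cD^{\frac12}\\
&+C|\hat G|\min\big\{\cE^{\frac12},\,|\xi|^{-1}\cD^{\frac12}\big\}.\notag
\end{align}
\end{lemm}
\begin{proof}
The equivalence holds because $|I|\le|\hat\rho||\hat v|$. Take the Fourier transform of \eqref{lin}, test the three equations with $\gamma\hat\rho$, $\hat v$ and $\hat h$, and add the real parts. The terms $\dv v$ and $\gamma\nabla\rho$ cancel. So do the polymer coupling terms, because by Lemma \ref{weight} their contributions are $\re(iz)$ and $\re(i\bar z)$, where $z=\int(\xi\cdot q)\,\nabla_q\hat h\cdot\bar{\hat v}\,\psi_\infty dq$. With $\nu=\min\{\mu,2\mu+\mu'\}>0$ we get
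\begin{align*}
&\partial_t\big(\gamma|\hat\rho|^2+|\hat v|^2+|\hat h|^2\big)+2\nu|\xi|^2|\hat v|^2+2|\nabla_q\hat h|^2\\
&\qquad\le2\gamma\re(\hat F\bar{\hat\rho})+2\re(\hat H,\hat h)+2|\hat G||\hat v|+2|\hat J||\nabla_q\hat h| .
\end{align*}
The first two equations of \eqref{lin} also give
$$\partial_tI+\gamma m^2|\hat\rho|^2\le Cm^2|\hat\rho|\big(|\xi||\hat v|+|\nabla_q\hat h|\big)+m^2|\hat v|^2+\frac{|\xi|}{\langle\xi\rangle^2}\big(|\hat G||\hat\rho|+|\hat F||\hat v|\big).$$
Since $m\le\min\{1,|\xi|\}$, the first two terms on the right are at most $\frac\gamma2m^2|\hat\rho|^2+C(|\xi|^2|\hat v|^2+|\nabla_q\hat h|^2)$. Add $a$ times this inequality to the previous one, with $a$ small. The coefficient of $|\hat G|$ is then $2|\hat v|+a|\xi|\langle\xi\rangle^{-2}|\hat\rho|$, which is bounded both by $C\cE^{1/2}$ and by $C|\xi|^{-1}\cD^{1/2}$.
\end{proof}

\section{The $\dot B^{-1}_{2,\infty}$ bound}

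This section contains the step that replaces the iteration of decay rates. Define
$$Y(t)=\|(\rho,u)(t)\|^2,\qquad N(t)=\sup_{r>0}\ r^{-2}\int_{|\xi|\le r}|(\hat\rho,\hat u)(t,\xi)|^2d\xi .$$
By \eqref{besov}, the Besov hypothesis of Theorem \ref{th2} says that $N(0)<\infty$.

\begin{prop}\label{low}
Under the assumptions of Theorem \ref{th2}, $N(t)\lesssim1+N(0)$ for all $t\ge0$.
\end{prop}
\begin{proof}
We use the momentum in place of the velocity, and we subtract from $g$ the free relaxation of its initial value:
$$v=(1+\rho)u,\qquad h=g-e^{-t\cL}g_0 .$$
Then $h|_{t=0}=0$. By \eqref{eq0} and \eqref{eq1}, the triple $(\rho,v,h)$ solves \eqref{lin} with
\begin{gather*}
F=0,\qquad H=-u\cdot\nabla g,\qquad J=g\,\nabla u\,q-\nabla(\rho u)\,q,\\
G=-\dv(v\otimes u)-\dv\Sigma(\rho u)-\nabla\big(P(1+\rho)-1-\gamma\rho\big)+\dv\tau(e^{-t\cL}g_0).
\end{gather*}
Let $|\xi|\le1$. We bound the Fourier transform of each nonlinear expression by its $L^1_x$ norm. With Lemma \ref{weight} and \eqref{small}, this gives
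$$|\hat G|\lesssim|\xi|\big(Y+e^{-ct}|\hat g_0|\big),\qquad|\hat H|+|\hat J|\lesssim\|u\|\|\nabla g\|+\|\nabla u\|\|qg\|+Y\lesssim D^{\frac12}+Y .$$
Insert these bounds in \eqref{pointwise}, and recall that $|\hat h|\lesssim\cD^{1/2}$. Using the second entry of the minimum for $|\xi|Y$ and the first entry for $|\xi|e^{-ct}|\hat g_0|$, we find
$$\partial_t\cE+c\cD\le C\big(Y+D^{\frac12}\big)\cD^{\frac12}+Ce^{-ct}|\xi||\hat g_0|\,\cE^{\frac12}.$$
Hence $\partial_t\cE\lesssim Y^2+D+e^{-ct}\big(\cE+|\xi|^2|\hat g_0|^2\big)$. We integrate by Gr\"onwall's lemma, using $\int_0^\infty D\,dt\le1$, $h|_{t=0}=0$ and $|\hat v-\hat u|\lesssim Y\le1$. The result is
$$|(\hat\rho,\hat u)(t,\xi)|^2\lesssim|(\hat\rho_0,\hat u_0)(\xi)|^2+|\xi|^2|\hat g_0(\xi)|^2+1+\int_0^tY^2dt',\qquad|\xi|\le1 .$$
For $r\le1$, integrate this over $|\xi|\le r$ and divide by $r^2$. The term with $g_0$ contributes at most $\|g_0\|^2\le1$. For $r>1$, the quantity in the definition of $N$ is at most $Y\le1$. Therefore
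\begin{align}\label{N1}
N(t)\lesssim1+N(0)+\int_0^tY^2dt' .
\end{align}
In particular, $N$ is locally bounded.

On the other hand, splitting at $|\xi|=r$ gives $Y\le r^2N+r^{-2}\|\nabla(\rho,u)\|^2$ for every $r>0$. Minimizing in $r$, we obtain Nash's inequality in the form
\begin{align}\label{N2}
Y^2\le4N\,\|\nabla(\rho,u)\|^2\le4ND .
\end{align}
Since $\int_0^\infty D\,dt\le1$, the proposition follows from \eqref{N1}, \eqref{N2} and Gr\"onwall's lemma.
\end{proof}

\section{The $\dot H^s$ decay rate}

From now on we regard \eqref{eq1} as system \eqref{lin} for $(v,h)=(u,g)$, with
\begin{gather*}
F=-\dv(\rho u)=-u\cdot\nabla\rho-\rho\dv u,\qquad H=-u\cdot\nabla g,\qquad J=g\,\nabla u\,q,\\
G=-u\cdot\nabla u-\frac\rho{1+\rho}\big(\dv\Sigma(u)+\dv\tau(g)\big)+\big(\gamma-\gamma(1+\rho)^{\gamma-2}\big)\nabla\rho .
\end{gather*}
With the corresponding $\cE$ and $\cD$, and with $V=(\rho,u,g)$, set
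$$E_s=\int|\xi|^{2s}\cE\,d\xi\simeq\|\Lambda^sV\|^2,\qquad D_s=\int|\xi|^{2s}\cD\,d\xi\lesssim D .$$
The dissipation $D_s$ controls $\|\Lambda^{s+1}u\|^2$ and $\|\nabla_q\Lambda^sg\|^2$, but not $\|\Lambda^s\rho\|^2$. The next lemma shows that it still controls the nonlinear terms.

\begin{lemm}\label{interp}
We have
$$\big(\|V\|_W+\|\nabla V\|_W\big)\|\Lambda^sV\|\lesssim\eps D_s^{\frac12},\qquad\|\nabla V\|_W\|\Lambda^sV\|^2\lesssim\eps D_s .$$
\end{lemm}
\begin{proof}
Let $K^2=\int|\xi|^{2s}m^2|\hat V|^2d\xi$. Then $K\le\eps$, and $K^2\lesssim D_s$ by Lemma \ref{weight}. We may assume $K>0$ and define $r\in(0,1]$ by $K=\eps r^{s+1}$. Split all integrals at $|\xi|=r$. Since $m\ge r/\sqrt2$ for $|\xi|>r$,
$$\|\Lambda^sV\|\lesssim r^s\|V\|+r^{-1}K\lesssim\eps r^s .$$
Since $s>2$, the Cauchy-Schwarz inequality gives
$$\|\nabla^kV\|_W\lesssim r^{k+1}\|V\|+r^{k+1-s}\|\Lambda^sV\|\lesssim\eps r^{k+1},\qquad k=0,1 .$$
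The two products are thus bounded by $C\eps^2r^{s+1}=C\eps K$ and $C\eps^3r^{2s+2}=C\eps K^2$.
\end{proof}

\begin{prop}\label{high}
If $\eps$ is small enough, then $\frac d{dt}E_s+cD_s\le0$ in the sense of distributions, and $E_s(t)\le E_s(0)$.
\end{prop}
\begin{proof}
Multiply \eqref{pointwise} by $\min\{|\xi|,R\}^{2s}$ and integrate in $\xi$. By Plancherel's theorem and \eqref{p3}, applied to $\rho$ and to $g$, the right-hand side is bounded, uniformly in $R$, by a constant times
\begin{align}\label{rhs}
\|\nabla V\|_W\|\Lambda^sV\|^2+\|\Lambda^s(\rho\dv u)\|\,\|\Lambda^s\rho\|+\big(\|\Lambda^s(\rho u)\|+\|\Lambda^{s-1}G\|+\|\Lambda^sJ\|\big)D_s^{\frac12}.
\end{align}
By \eqref{p1} and Lemma \ref{interp}, the first two terms are at most
$$C\|\nabla V\|_W\|\Lambda^sV\|^2+C\|V\|_W\|\Lambda^sV\|\,\|\Lambda^{s+1}u\|\lesssim\eps D_s .$$
Each term of $G$ has the form $f\nabla w$. Here $f$ is $u$ or a function $\Phi(\rho)$ as in \eqref{p4}, and $w$ is one of $\rho$, $u$, $\nabla u$, $\tau(g)$. Moreover $|\widehat{\tau(g)}|\lesssim|\hat g|$. So \eqref{p1}, \eqref{p2}, \eqref{p4}, \eqref{Wsmall} and Lemma \ref{interp} give
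$$\|\Lambda^s(\rho u)\|+\|\Lambda^{s-1}G\|\lesssim\big(\|V\|_W+\|\nabla V\|_W\big)\|\Lambda^sV\|+\|V\|_W\|\Lambda^{s+1}u\|\lesssim\eps D_s^{\frac12}.$$
Finally, \eqref{p1}, \eqref{Wsmall} and Lemma \ref{weight} give, for every $\sigma\in[0,s]$,
\begin{align}\label{J}
\|\Lambda^\sigma J\|\lesssim\|\nabla u\|_W\|\Lambda^\sigma(qg)\|+\|\Lambda^{\sigma+1}u\|\,\|qg\|_W\lesssim\eps\big(\|\nabla_q\Lambda^\sigma g\|+\|\Lambda^{\sigma+1}u\|\big).
\end{align}
For $\sigma=s$ this is at most $C\eps D_s^{1/2}$. Thus \eqref{rhs} is at most $C\eps D_s$. Integrating over $[t_1,t_2]$ and letting $R\to\infty$ by monotone convergence, we get
$$E_s(t_2)+(c-C\eps)\int_{t_1}^{t_2}D_s\,dt\le E_s(t_1),\qquad0\le t_1\le t_2 .$$
It remains to take $\eps\le c/(2C)$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{th2}:}
Constants in the decay bounds may now depend on $N(0)$.

\smallskip
\noindent\emph{The highest derivatives.} Let $0<r\le1$. Since $|\hat g|^2\lesssim\cD$, we have $r^2\cE\lesssim\cD$ for $|\xi|>r$, and $r^2\cE\lesssim\cD+r^2|(\hat\rho,\hat u)|^2$ for $|\xi|\le r$. Hence $r^2E_s\lesssim D_s+r^{2s+4}N$. Propositions \ref{low} and \ref{high} give a constant $c_1>0$ such that
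$$\frac d{dt}E_s+c_1r^2E_s\le Cr^{2s+4}$$
for any choice of $r=r(t)\in(0,1]$. Take $T=(s+2)/c_1$ and $r^2=T/(T+t)$. Then $\frac d{dt}\big[(T+t)^{s+2}E_s\big]\le C$, and therefore
\begin{align}\label{top}
\|\Lambda^s(\rho,u,g)\|^2\le C(1+t)^{-s-1}.
\end{align}

\noindent\emph{The density and the velocity.} For $\sigma\in[0,s]$, splitting at $|\xi|=r=(1+t)^{-1/2}$ gives
\begin{align}\label{mid}
\|\Lambda^\sigma(\rho,u)\|^2\le r^{2\sigma+2}N+r^{2\sigma-2s}\|\Lambda^s(\rho,u)\|^2\le C(1+t)^{-\sigma-1}.
\end{align}
This is the first line of \eqref{decay}.

\smallskip
\noindent\emph{The polymer distribution.} Let $\delta\in[0,s-1]$. Apply $\Lambda^\delta$ to the third equation of \eqref{eq1} and test with $\Lambda^\delta g$. By Lemma \ref{weight},
$$\frac12\frac d{dt}\|\Lambda^\delta g\|^2+\|\nabla_q\Lambda^\delta g\|^2\lesssim\big(\|\Lambda^{\delta+1}u\|+\|\Lambda^\delta H\|+\|\Lambda^\delta J\|\big)\|\nabla_q\Lambda^\delta g\| .$$
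The term with $J$ is estimated by \eqref{J}. By \eqref{p2}, \eqref{Wsmall} and the inequality $|\xi|^{\delta+1}\le|\xi|^\delta+|\xi|^s$,
$$\|\Lambda^\delta H\|\lesssim\eps\big(\|\Lambda^\delta g\|+\|\Lambda^sg\|+\|\Lambda^{\delta+1}u\|\big).$$
For small $\eps$, the terms $\eps\|\Lambda^\delta g\|$ and $\eps\|\nabla_q\Lambda^\delta g\|$ are absorbed by the left-hand side. Since $\delta+1\le s$, estimates \eqref{top} and \eqref{mid} then give
$$\frac d{dt}\|\Lambda^\delta g\|^2+c\|\Lambda^\delta g\|^2\lesssim\|\Lambda^{\delta+1}u\|^2+\|\Lambda^sg\|^2\le C(1+t)^{-\delta-2}.$$
Integration with the factor $e^{ct}$ yields the second line of \eqref{decay}. Finally, for $\eta\in(s-1,s]$, the case $\delta=s-1$ and \eqref{top} give
$$\|\Lambda^\eta g\|\le\|\Lambda^{s-1}g\|+\|\Lambda^sg\|\le C(1+t)^{-\frac{s+1}2},$$
which is the third line. \hfill$\Box$

\phantomsection
\addcontentsline{toc}{section}{\refname}
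\begin{thebibliography}{99}

\bibitem{BN} C. Bjorland and C. J. Niche. On the decay of infinite energy solutions to the Navier-Stokes equations in the plane. arXiv:1012.2287.

\bibitem{DLY1} W. Deng, W. Luo and Z. Yin. Global strong solutions and large time behavior to a micro-macro model for compressible polymeric fluids near equilibrium. arXiv:2201.08655.

\bibitem{DLY2} W. Deng, W. Luo and Z. Yin. Large time behavior to a 2D micro-macro model for compressible polymeric fluids near equilibrium. arXiv:2303.16715.

\bibitem{GW} Y. Guo and Y. Wang. Decay of dissipative equations and negative Sobolev spaces. {\em Comm. Partial Differential Equations}, 37:2165--2208, 2012.

\bibitem{HZ} L. He and P. Zhang. $L^2$ decay of solutions to a micro-macro model for polymeric fluids near equilibrium. {\em SIAM J. Math. Anal.}, 40:1905--1922, 2009.

\bibitem{HoZ} D. Hoff and K. Zumbrun. Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow. {\em Indiana Univ. Math. J.}, 44:603--676, 1995.

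\bibitem{JLZ} N. Jiang, Y. Liu and T.-F. Zhang. Global classical solutions to a compressible model for micro-macro polymeric fluids near equilibrium. {\em SIAM J. Math. Anal.}, 50:4149--4179, 2018.

\bibitem{LLY} C. Liang, Z. Luo and Z. Yin. Global regularity and sharp decay to the 2D hypo-viscous compressible Navier-Stokes equations. arXiv:2601.06889.

\bibitem{LLZ} F.-H. Lin, C. Liu and P. Zhang. On a micro-macro model for polymeric fluids near equilibrium. {\em Comm. Pure Appl. Math.}, 60:838--866, 2007.

\bibitem{LY} W. Luo and Z. Yin. The Liouville theorem and the $L^2$ decay for the FENE dumbbell model of polymeric flows. {\em Arch. Ration. Mech. Anal.}, 224:209--231, 2017.

\bibitem{LMY} Z. Luo, Z. Meng and Z. Yin. Global regularity and optimal decay estimates of large solutions to the compressible FENE system. arXiv:2408.00993.

\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. {\em Amer. J. Math.}, 80:931--954, 1958.

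\bibitem{Sch85} M. E. Schonbek. $L^2$ decay for weak solutions of the Navier-Stokes equations. {\em Arch. Rational Mech. Anal.}, 88:209--222, 1985.

\bibitem{Sch09} M. E. Schonbek. Existence and decay of polymeric flows. {\em SIAM J. Math. Anal.}, 41:564--587, 2009.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta. On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics. {\em Japan J. Appl. Math.}, 1:435--457, 1984.

\bibitem{Wie} M. Wiegner. Decay results for weak solutions of the Navier-Stokes equations on $\R^n$. {\em J. London Math. Soc. (2)}, 35:303--313, 1987.

\bibitem{WZZ} G. Wu, Y. Zhang and L. Zou. Optimal large-time behavior of the two-phase fluid model in the whole space. {\em SIAM J. Math. Anal.}, 52:5748--5774, 2020.

\bibitem{XX} Z. Xin and J. Xu. Optimal decay for the compressible Navier-Stokes equations without additional smallness assumptions. {\em J. Differential Equations}, 274:543--575, 2021.

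\bibitem{Zha} L. Zhang. Sharp rate of decay of solutions to 2-dimensional Navier-Stokes equations. {\em Comm. Partial Differential Equations}, 20:119--127, 1995.

\end{thebibliography}
\end{document}
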